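\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rque}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}{\bar\rho}
\newcommand{\bu}{\bar u}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\title{Quasineutral limit of the Vlasov--Poisson system for cold ions:\\
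rarefaction waves, vacuum and shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the quasineutral limit of the Vlasov--Poisson system for cold ions and
Maxwell--Boltzmann electrons. Han-Kwan derived from it the smooth solutions of the isothermal
Euler equations. We extend the derivation, in any dimension, to discontinuous data generating
centered rarefaction waves. In dimension one, a one-sided Lipschitz bound on the velocity is
enough, and this covers the expansion of a plasma into vacuum. Finally, we find the exact lifespan
of the limit for periodic planar entropy solutions of bounded variation (with piecewise Lipschitz
data if the dimension is at least two): convergence in energy holds up to the first shock, and at
no later time.
\end{abstract}

\section{Introduction}

\subsection{Physical motivation}

In many plasmas the electrons are hot and in thermal equilibrium, while the ions are cold and
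collisionless. Denoting by $\sqrt\e$ the scaled Debye length, the ions are described by
\begin{equation}\tag{S}\label{S}
\left\{\begin{array}{l}
\p_tf_\e+v\cdot\nabla_xf_\e-\nabla_xV_\e\cdot\nabla_vf_\e=0,\\[2pt]
-\e\Delta_xV_\e=\rho_\e-m_\e,\qquad \rho_\e=\int f_\e\dd v,\qquad m_\e=d\,e^{V_\e}.
\end{array}\right.
\end{equation}
Here $x\in\Omega$, $v\in\R^n$, $m_\e$ is the electron density, and $d=e^{-H}$ accounts for a
confining potential $H$. Since $\e$ is very small, \eqref{S} is commonly replaced by the equations
of an isothermal gas. Some of the most useful solutions of this fluid model are singular. The basic
example is the self-similar expansion into vacuum of Gurevich, Pariiskaya and Pitaevskii
\cite{GPP}, which starts from a discontinuous density. Moreover, smooth flows usually end up
forming shocks. Our aim is to decide which of these singularities are compatible with the
quasineutral approximation.

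\subsection{Quasineutral limit for cold ions}

\subsubsection{Formal derivation}

With $J_\e=\int vf_\e\dd v$, the local conservation laws of \eqref{S} are
\begin{equation}\label{cons}
\begin{gathered}
\p_t\rho_\e+\dv J_\e=0,\\
\p_tJ_\e+\dv\Big(\int v\otimes vf_\e\dd v+\frac\e2|\nabla V_\e|^2\Id
-\e\nabla V_\e\otimes\nabla V_\e\Big)+\nabla m_\e+m_\e\nabla H=0.
\end{gathered}
\end{equation}
If $f_\e\to\rho\,\delta_{v=u}$ and the electric stress disappears, we find the isothermal Euler
system
\begin{equation}\label{euler}
\p_t\rho+\dv(\rho u)=0,\qquad
\p_t(\rho u)+\dv(\rho u\otimes u)+\nabla\rho+\rho\nabla H=0.
\end{equation}
Setting $\cS(m)=\int(m\log(m/d)-m)\dd x$, the energies of the two systems are
\[
\cF_\e=\frac12\iint|v|^2f_\e+\frac\e2\int|\nabla V_\e|^2+\cS(m_\e),\qquad
\cE(\rho,u)=\frac12\int\rho|u|^2+\cS(\rho).
\]

\subsubsection{Earlier work and results}

Adapting a method of Brenier \cite{Br}, Han-Kwan \cite[Theorem 3.1]{HK} justified this limit on
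$\R^3$ when $\log(\rho/d)$ and $u$ belong to $C_tH^s$ with $s>5/2$. He proved that the modulated
energy
\[
\cH_\e=\frac12\iint|v-u|^2f_\e+\frac\e2\int|\nabla V_\e|^2
+\int\Big(m_\e\log\frac{m_\e}\rho-m_\e+\rho\Big)
\]
tends to zero if it does so initially. Smooth solutions are also the limits obtained from quantum
models in \cite{BCY}, and from Euler--Poisson systems in \cite{CG,PG}. Wang and Yu \cite{WY}
recently treated smooth expanding simple waves for the warm Euler--Poisson system, leaving aside
the centered fan. Rarefaction waves have been derived in the presence of collisions \cite{DYY}.
For warm ions, where the limit is a kinetic equation, we refer to \cite{HKR,HKI,GPI2}; these
results concern regular data and their exponentially small perturbations. To our knowledge, no
derivation of \eqref{euler} from \eqref{S} was available for discontinuous data or data with vacuum.

We prove three results, valid for arbitrary well-prepared sequences of solutions to \eqref{S}.
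\begin{itemize}
\item In any dimension, the limit holds for solutions that are only Lipschitz for $t>0$, with a
gradient that may blow up as $t\to0$ as it does in a centered rarefaction wave
(Theorem \ref{thmA}). This contains the convergence theorem of \cite{HK}.
\item In dimension one, no upper bound on $\p_xu$ is needed as $t\to0$, and the data may contain
vacuum (Theorem \ref{thmB}). This justifies the solution of \cite{GPP} (Corollary \ref{vac}).
\item For a planar $BV$ entropy solution on $\T^n$, convergence in energy holds at time $t$
\emph{if and only if} no shock has formed before $t$ (Theorem \ref{thmC}). For $n\ge2$ the Euler
data are assumed piecewise Lipschitz; the ions need not have any symmetry.
\end{itemize}
Two questions remain open. For $n\ge2$, we cannot remove the upper bound in \eqref{H1} below.
After a shock, we do not identify the weak limits of $f_\e$. We also give no rate of convergence.

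\subsubsection{Principle of the proof}

For the Euler equations, rarefaction waves are stable because expansion makes the relative entropy
decrease \cite{DiP,FGJ}. This is not so for \eqref{S}. The electric stress is a \emph{tension}
along the field lines, and in a fan one only gets $\cH_\e'\le\cH_\e/t$, up to remainders. This
allows $\cH_\e\sim t$, which is exactly the trivial bound for discontinuous data.

We overcome this in two ways. In general dimension, we compare the plasma with the Euler solution
\emph{run slightly too fast}. This replaces $1/t$ by $1/((1+\theta)t)$, and creates an error which
does not involve the electric energy. In dimension one, we show that velocity fluctuations always
compensate the tension in the limit. For this we use the convex potential of the mass--momentum
tensor, in the spirit of Serre's compensated integrability \cite{Se}. The last ingredient is a
regularity theorem: one-dimensional $BV$ solutions without shocks are Lipschitz for positive times.

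\subsection{Outline of the paper}

Section \ref{sec2} describes the solutions of \eqref{S} and their weak limits.
Section \ref{sec3} deals with general dimension, Section \ref{sec4} with dimension one, and
Section \ref{sec5} with shocks. The Annex constructs solutions of \eqref{S} on the line.

\section{Weak solutions and local conservation laws}\label{sec2}

\subsection{Admissible solutions and well-prepared data}

We take $0<\e\le1$ and work in one of two settings.
\begin{itemize}
\item[(C)] \emph{Confined plasma}: $\Omega=\R^n$ or $\T^n=(\R/\mathbb Z)^n$, $H\in C^1$,
$\nabla H\in L^\infty$ and $d\in L^1(\Omega)$. This includes the setting of \cite{HK}, and the
torus with $d=1$.
\item[(F)] \emph{Free line}: $\Omega=\R$, $d=1$, and $\sup_\e\int x^2\rho_\e(0)\dd x<\infty$.
\end{itemize}
A solution of \eqref{S} on $[0,T]$ is \emph{admissible} if the following properties hold. For every
$t$, $f_\e(t)$ is a probability density, $m_\e(t)\in L^1$, $V_\e(t)\in H^1_{\rm loc}$ solves the
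Poisson equation, and the three terms of $\cF_\e(t)$ are finite. The first two of them are bounded
on $[0,T]$. The pair $(\rho_\e,J_\e)$ is continuous in time in the sense of distributions and
satisfies \eqref{cons}. Finally, $\cF_\e(t)\le\cF_\e(0)$. The solution is \emph{conservative} if
$\cF_\e$ is constant.

The solutions on $\R^3$ used in \cite[Section 2]{HK}, which go back to Bouchut \cite{Bou}, are
admissible. Smooth compactly supported data give global conservative solutions on $\T^2$ and $\T^3$
by \cite{GPI1}, and on $\R$ and $\T$ by the Annex. All solutions below are admissible. We assume no
uniform $L^p$ bound, $p>1$, on $f_\e$.

Since the Euler data may be discontinuous, we avoid using $\cH_\e$ to measure convergence.

\begin{defi}
Let $\rho$ be a probability density, with $\cE(\rho,u)$ finite. We say that $f_\e(t)$
\emph{converges in energy} to $(\rho,u)$ if $(\rho_\e,J_\e)(t)\to(\rho,\rho u)$ in the sense of
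distributions and $\limsup\cF_\e(t)\le\cE(\rho,u)$. The family is \emph{well prepared} for
$(\rho_0,u_0)$ if $f_\e(0)$ converges in energy to $(\rho_0,u_0)$. We then write
$\cE_0=\cE(\rho_0,u_0)$.
\end{defi}

Lemma \ref{meaning} shows that this is the usual notion for continuous profiles.

\begin{rque}
Whenever the Poisson equation can be tested against $V_\e$, as is the case for the solutions just
mentioned, Young's inequality gives
\[
\frac\e2\int|\nabla V_\e|^2+\cS(m_\e)
=\int\Big(\rho_\e V_\e-\frac\e2|\nabla V_\e|^2-de^{V_\e}\Big)\le\cS(\rho_\e).
\]
Hence the mollifications of $\rho_0\,\delta_{v=u_0}$ are well prepared, however fast or slowly the
mollification scale tends to zero.
\end{rque}

\subsection{The limit system}

\begin{lem}\label{bounds}
For a well-prepared family, the kinetic and electric energies are bounded uniformly in $\e$ and
$t\in[0,T]$ (for $\e$ small). The $m_\e(t)$ lie in a convex, weakly compact subset of $L^1$, on
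which $\cS$ is bounded and weakly lower semicontinuous. In case {\rm(F)}, $\int x^2\rho_\e(t)$ is
uniformly bounded.
\end{lem}

\begin{proof}
In case (C), $m\log(m/d)-m+d$ is nonnegative, convex and superlinear in $m$. The claims follow from
the energy inequality and the Dunford--Pettis theorem in $L^1(d\dd x)$.

In case (F), let $Y(t)$ be the sum of the kinetic and electric energies, and let
$g=(1+x^2)^{1/8}$, so that $g'\in L^2\cap L^\infty$. As $\p_xV_\e\in L^2$ and $\p_x^2V_\e\in L^1$,
the field vanishes at infinity. Testing the Poisson and mass equations against $\min(g,N)$ and
letting $N\to\infty$, we get
\[
\int m_\e g\le\int\rho_\e g+C\sqrt{\e Y}\le C+C\int_0^t\sqrt Y\dd s+C\sqrt Y.
\]
Since $\cS(m)\ge-\int mg-\int e^{-g}$, the energy inequality and Gronwall's lemma bound $Y$, and
then $\int m_\e g$. Testing the mass equation against $\min(x^2,N)$ bounds the second moment.
Finally, with $\tilde d=(1+x^2)^{-1}$,
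\[
\cS(m)=\int\big(m\log(m/\tilde d)-m\big)-\int m\log(1+x^2).
\]
The first term is as in case (C). The second is bounded and weakly continuous on
$\{m\ge0,\ \int mg\le C\}$, because $\log(1+x^2)=o(g)$.
\end{proof}

We now pass to the limit with defect measures, as in \cite{Gr} for electrons.

\begin{prop}\label{limit}
Consider a well-prepared family. From any sequence $\e\to0$ one can extract a subsequence with the
following properties. There are probability densities $\br(t)$ and velocities $\bu(t)$, equal to
$(\rho_0,u_0)$ at $t=0$, such that
\begin{equation}\label{narrow}
(\rho_\e,m_\e,J_\e)(t_\e)\to(\br,\br,\br\bu)(t)\quad\text{narrowly, whenever }t_\e\to t\in[0,T].
\end{equation}
There are measures $\mathbb K,\mathbb W\in L^\infty(0,T;\mathcal M(\Omega))$, with values in
nonnegative symmetric matrices, such that
\begin{equation}\label{sub}
\begin{gathered}
\p_t\br+\dv(\br\bu)=0,\qquad
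\p_t(\br\bu)+\dv(\br\bu\otimes\bu+\Sigma)+\nabla\br+\br\nabla H=0,\\
\Sigma=2\mathbb K+(\tr\mathbb W)\Id-2\mathbb W.
\end{gathered}
\end{equation}
We have $\cE(\br,\bu)(t)\le\cE_0$ for every $t$. With $K(t)=\tr\mathbb K_t(\Omega)$ and
$W(t)=\tr\mathbb W_t(\Omega)$,
\begin{equation}\label{en}
\cE(\br,\bu)(t)+K(t)+W(t)\le\cE_0\quad\text{for a.e. }t.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{cons} and Lemma \ref{bounds}, $\rho_\e$ and $J_\e$, tested against any function in
$C_c^\infty(\Omega)$, are uniformly Lipschitz in time. So a subsequence converges to some
$(\br,\bar J)$, uniformly in time in the sense of distributions. In the same sense,
$m_\e-\rho_\e=\e\Delta V_\e\to0$. Hence $m_\e(t_\e)\rightharpoonup\br(t)$ in $L^1$.

We have $\int|J_\e|^2/\rho_\e\le\iint|v|^2f_\e$, and the left-hand side is lower semicontinuous.
Thus $\bar J=\br\bu$ with $\br|\bu|^2\in L^\infty_tL^1_x$. The limit mass equation then gives
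$\int\br(t)=1$. So $\rho_\e(t_\e)$ is tight, and so is $J_\e(t_\e)$ by Cauchy--Schwarz. This proves
\eqref{narrow}.

After a further extraction, define $\mathbb K$ and $\mathbb W$ by the weak-$*$ limits
\[
\frac12\int v\otimes vf_\e\dd v\rightharpoonup\frac12\br\bu\otimes\bu+\mathbb K,\qquad
\frac\e2\nabla V_\e\otimes\nabla V_\e\rightharpoonup\mathbb W.
\]
Passing to the limit in $\int|\xi\cdot v-\varphi(t,x)|^2f_\e\dd v\ge0$, for $\xi\in\R^n$ and
continuous $\varphi$ approximating $\xi\cdot\bu$, gives $\mathbb K\ge0$. Now \eqref{sub} is the
limit of \eqref{cons}. The energy inequalities follow from lower semicontinuity; for \eqref{en},
one first integrates against a nonnegative function of time.
\end{proof}

\begin{lem}\label{meaning}
\begin{itemize}
\item[(i)] If a well-prepared family converges in energy to $(\rho,u)$ at time $t$, then at that
time $f_\e\to\rho\,\delta_{v=u}$ narrowly, and
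\[
\iint|v|^2f_\e\to\int\rho|u|^2,\qquad \e\int|\nabla V_\e|^2\to0,\qquad
\|m_\e-\rho\|_{L^1}\to0 .
\]
\item[(ii)] In case {\rm(C)}, if $\rho$ is a probability density and $\phi=\log(\rho/d)$ and $u$
are bounded and continuous, then convergence in energy is equivalent to $\cH_\e\to0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The three terms of $\cF_\e$ have lower limits at least $\frac12\int\rho|u|^2$, $0$ and
$\cS(\rho)$. So each of them converges. Any narrow limit of $f_\e$ has density $\rho$, current
$\rho u$ and no more than the minimal kinetic energy, hence is monokinetic. By lower
semicontinuity,
\[
\int\frac{(m_\e-\rho)^2}{4(m_\e+\rho)}\le\cS(m_\e)+\cS(\rho)-2\cS\Big(\frac{m_\e+\rho}2\Big)\to0.
\]
(ii) We have
\begin{equation}\label{HF}
\cH_\e=\cF_\e+\int\Big(\frac12\rho_\e|u|^2-J_\e\cdot u-m_\e\phi+\rho\Big),
\end{equation}
and the last integral tends to $-\cE(\rho,u)$ when $(\rho_\e,m_\e,J_\e)\to(\rho,\rho,\rho u)$
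narrowly. This convergence holds under convergence in energy, as in Proposition \ref{limit}. It
also holds when $\cH_\e\to0$. Indeed, $m_\e\to\rho$ in $L^1$ because
\begin{equation}\label{sqrt}
(\sqrt a-\sqrt b)^2\le a\log(a/b)-a+b ,
\end{equation}
while $\e\Delta V_\e\to0$ and $\|J_\e-\rho_\e u\|_{L^1}^2\le2\cH_\e$.
\end{proof}

\section{From (S) to rarefaction waves of isothermal Euler}\label{sec3}

In the unknowns $\phi=\log(\rho/d)$ and $u$, system \eqref{euler} reads $A(\phi,u)=0$, where $A$ is
the acceleration operator of \cite{HK}:
\[
A_1=\p_t\phi+u\cdot\nabla\phi+\dv u-u\cdot\nabla H,\qquad
A_2=\p_tu+u\cdot\nabla u+\nabla\phi .
\]
A \emph{test pair} on a compact time interval is a locally Lipschitz pair $(\psi,U)$ such that
$r=de^\psi$ has integral $1$ at each time, and which satisfies the following bounds. In case (C),
it is bounded and Lipschitz. In case (F),
\[
|\p_xU|\le C,\qquad |U|+|\p_tU|+|\p_x\psi|\le C(1+|x|),\qquad |\psi|+|\p_t\psi|\le C(1+x^2).
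\]
A \emph{regular solution} on $(0,T)$ is a pair $(\phi,u)$ that solves $A(\phi,u)=0$ a.e.\ and is a
test pair on every compact subinterval. We write $\rho=de^\phi$, and $D(u)$ for the symmetric part
of $\nabla u$.

\begin{thm}[Any dimension]\label{thmA}
In case {\rm(C)}, let $(\phi,u)$ be a bounded regular solution on $(0,T)$. Assume that, for some
nonnegative $\lambda\in L^1(0,T)$ and some constant $C_0$, we have almost everywhere
\begin{gather}
D(u)\ge-\lambda(t)\Id,\qquad
2D(u)-(\dv u)\Id\le\Big(\frac1t+\lambda(t)\Big)\Id,\label{H1}\\
|\p_t(\phi,u)|\le\frac{C_0}t,\qquad \int d\,|\p_t(\phi,u)|^2\dd x\le\frac{C_0}t.\label{H2}
\end{gather}
Let $(\phi_0,u_0)$ be its limit in $L^2(d\dd x)$ as $t\to0$, which exists by \eqref{H2}, and let
$(f_\e)$ be well prepared for $(de^{\phi_0},u_0)$.

Then $f_\e(t)$ converges in energy to $(\rho,u)(t)$ for every $t\in[0,T)$, and $\cH_\e\to0$ locally
uniformly on $(0,T)$. If the solution is Lipschitz up to $t=0$, then $\cH_\e\to0$ locally uniformly
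on $[0,T)$.
\end{thm}

\begin{rque}
Every bounded Lipschitz solution satisfies \eqref{H1} and \eqref{H2}. In view of
Lemma \ref{meaning}, we recover \cite[Theorem 3.1]{HK}, with the normalization $\int\rho_0=1$.
In a centered rarefaction wave with unit normal $\nu$, one has $D(u)=t^{-1}\nu\otimes\nu+O(1)$ in
a region of width $O(t)$. Thus \eqref{H1} and \eqref{H2} are saturated, and the constant $1$ in
front of $1/t$ is the one that is needed. We check the hypotheses for planar flows in
Section \ref{sec5}. For the construction of curved waves, see \cite{Al}.
\end{rque}

Fix a limit given by Proposition \ref{limit}. For a test pair on an interval $[0,T']$, set
\[
\cR=\cR(\br,\bu\,|\,r,U)=\int\Big(\frac12\br|\bu-U|^2+\br\log\frac\br r-\br+r\Big),\qquad
h=\cR+\cE_0-\cE(\br,\bu).
\]
Then $h(0)=\cR(0)$, $h\ge\cR\ge0$ everywhere, and $h\ge\cR+K+W$ almost everywhere. Moreover,
\begin{equation}\label{hlin}
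h=\cE_0+1+\int\Big(\frac12\br|U|^2-\br\bu\cdot U-\br\psi\Big).
\end{equation}
The next lemma is the counterpart for \eqref{sub} of the stability inequality of \cite{HK}.

\begin{lem}\label{rel}
Let $(\psi,U)$ be a test pair with $D(U)\ge-a(t)\Id$ and $2D(U)-(\dv U)\Id\le b(t)\Id$, where
$a,b\ge0$ are integrable. Then $h$ is Lipschitz and, with $A=A(\psi,U)$,
\begin{equation}\label{relineq}
h'\le\int\big(\br(U-\bu)\cdot A_2-\br A_1\big)+2a(\cR+K)+bW\quad\text{a.e.}
\end{equation}
If $n=1$ and $\Sigma\ge0$, the term $bW$ can be omitted.
\end{lem}

\begin{proof}
Let $U^\delta$ be a mollification of $U$ in $x$. It satisfies the same two matrix inequalities.
We test the mass equation against $\frac12|U|^2-\psi$, and the momentum equation against
$U^\delta$, between two arbitrary times. Spatial cut-offs $\chi(x/L)$ are removed by dominated
convergence; in case (F) this uses the bound on $\int x^2\br$.

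Apart from $\Sigma$, all the densities in \eqref{sub} are integrable functions. So we may let
$\delta\to0$ in all the terms not involving $\Sigma$. By \eqref{hlin}, $h(t)-h(s)$ is the limit as
$\delta\to0$ of the integral over $(s,t)\times\Omega$ of
\[
\br(U-\bu)\cdot(\p_tU+\bu\cdot\nabla U)
-\br\,(\p_t\psi+\bu\cdot\nabla\psi+\dv U-U\cdot\nabla H)-\Sigma:D(U^\delta).
\]
In particular, $h$ is Lipschitz. This expression equals
\[
\br(U-\bu)\cdot A_2-\br A_1-\br(\bu-U)\otimes(\bu-U):D(U)-\Sigma:D(U^\delta).
\]
The third term contributes at most $2a\cR$. The last one is
\[
-2\mathbb K:D(U^\delta)+\mathbb W:\big(2D(U^\delta)-(\dv U^\delta)\Id\big)
\le2a\tr\mathbb K+b\tr\mathbb W.
\]
If $n=1$ and $\Sigma=2\mathbb K-\mathbb W\ge0$, we use instead
$-\Sigma\,\p_xU^\delta\le a\Sigma\le2a\mathbb K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Fix $T'<T$. For small $\theta,\tau>0$ and $t\le T'$, we set
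\[
\sigma(t)=\tau+(1+\theta)t,\qquad(\psi,U)(t)=(\phi,u)(\sigma(t)).
\]
Constants below do not depend on $\theta$ or $\tau$.

\textbf{Step 1: the error.} We have $A(\psi,U)=\theta\,(\p_t\phi,\p_tu)(\sigma)$. Conservation of
mass gives $\int rA_1=0$. Let $G=\sigma\,|\p_t(\phi,u)|(\sigma)$. By \eqref{H2}, $G\le C$ and
$\int rG^2\le C\sigma$. Since $\br\le2r+2(\sqrt\br-\sqrt r)^2$, inequality \eqref{sqrt} yields
\[
\int(\br+r)G^2\le C(\sigma+\cR).
\]
We write $r-\br=(\sqrt r-\sqrt\br)(\sqrt r+\sqrt\br)$ and use Cauchy--Schwarz. For $\theta$ small,
\[
\Big|\int\big(\br(U-\bu)\cdot A_2+(r-\br)A_1\big)\Big|
\le\frac{C\theta}\sigma\sqrt{\cR(\sigma+\cR)}\le\frac\cR\sigma+C\theta^2.
\]
This bound involves $\cR$ but not $W$, whereas the singular coefficient in \eqref{relineq} only
multiplies $W$. Hence Lemma \ref{rel}, with $a=\lambda(\sigma)$ and $b=1/\sigma+\lambda(\sigma)$,
gives
\[
h'\le\Big(\frac1\sigma+2\lambda(\sigma)\Big)h+C\theta^2 .
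\]

\textbf{Step 2: Gronwall's lemma.} By \eqref{H2},
$\|(\phi,u)(\tau)-(\phi_0,u_0)\|_{L^2(d\dd x)}\le C\sqrt\tau$. As $\phi$ is bounded, this gives
$h(0)\le C\tau$. Let $p=1/(1+\theta)$, so that $1/\sigma=(\log\sigma^p)'$ and
$\int_0^t\sigma^{-p}\le\sigma(t)^{1-p}/\theta$. Then
\[
h(t)\le C\sigma(t)^p\Big(\tau^{1-p}+\theta^2\int_0^t\sigma^{-p}\dd s\Big)
\le C\big(\tau^{1-p}+\theta\big).
\]
We let $\tau\to0$, and then $\theta\to0$. By \eqref{hlin}, for $0<t\le T'$,
\begin{equation}\label{zero}
\cR(\br,\bu\,|\,\rho,u)(t)+\big(\cE_0-\cE(\br,\bu)(t)\big)=0.
\end{equation}

\textbf{Step 3: conclusion.} Both terms in \eqref{zero} are nonnegative. So $(\br,\bu)=(\rho,u)$
and $\cE(\rho,u)(t)=\cE_0$. As the limit does not depend on the subsequence, \eqref{narrow} holds
for the whole family. Moreover $\limsup\cF_\e(t)\le\cE_0$, so that we have convergence in energy.

Finally, let $t_\e\to t\in(0,T)$. Then $(\phi,u)(t_\e)\to(\phi,u)(t)$ uniformly, and \eqref{HF} and
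\eqref{narrow} give $\limsup\cH_\e(t_\e)\le\cE_0-\cE(\rho,u)(t)=0$. The same argument applies at
$t=0$ if the solution is Lipschitz up to that time.
\end{proof}

\section{The one-dimensional case and the expansion into vacuum}\label{sec4}

In this section, $\Omega=\T$ or $\R$, and $d=1$.

\begin{thm}[Dimension one]\label{thmB}
Let $(\phi,u)$ be a regular solution on $(0,T)$ with $\p_xu\ge-\lambda(t)$, for some nonnegative
$\lambda\in L^1(0,T)$. Let $(f_\e)$ be well prepared for $(\rho_0,u_0)$, and assume that these data
are attained in the sense that
\[
\cR\big(\rho_0,u_0\,|\,\rho(\tau),u(\tau)\big)\to0\quad\text{as }\tau\to0.
\]
Then $f_\e(t)$ converges in energy to $(\rho,u)(t)$ for every $t\in[0,T)$.
\end{thm}

The key point is the following property, which holds at all times, including after shocks.

\begin{prop}\label{pos}
Every limit given by Proposition \ref{limit} satisfies $\Sigma=2\mathbb K-\mathbb W\ge0$.
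\end{prop}

We use two classical facts about the Monge--Amp\`ere measure
$\mathrm{MA}(\Theta)(E)=|\p\Theta(E)|$ of a convex function $\Theta$.
\begin{itemize}
\item[(M1)] If $\Theta_k\to\Theta$ locally uniformly, then
$\mathrm{MA}(\Theta_k)\to\mathrm{MA}(\Theta)$ against compactly supported continuous functions
\cite[Chapter 2]{Fi}.
\item[(M2)] The absolutely continuous part of $\mathrm{MA}(\Theta)$ has density $\det(D^2\Theta)^a$,
where $(D^2\Theta)^a$ is the density of the absolutely continuous part of the measure $D^2\Theta$
\cite[Section 4]{Mc}.
\end{itemize}

\begin{proof}
We lift periodic functions to $\R$, and drop the index $\e$ in the first two steps. The momentum
equation is $\p_tJ+\p_x\Pi=0$, with
\[
\Pi=\int v^2f\dd v+P,\qquad P=m-\frac\e2V_x^2 .
\]
At each time, $V_x$ is absolutely continuous, since $\e V_{xx}=m-\rho\in L^1(\Omega)$.

\textbf{Step 1: $P\ge0$.} This is a gradient bound of Modica's type \cite{Mo}. We have
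$P_x=\rho V_x$, and $P>0$ wherever $V_x=0$. On a maximal interval where $V_x>0$, the function $P$
is nondecreasing. At the left end of this interval $V_x$ tends to $0$, even if that end is
$-\infty$ (which cannot occur in the periodic case). So $P\ge0$ on the interval. Where $V_x<0$, we
use the right end instead.

\textbf{Step 2: a lower bound on the determinant.} By Cauchy--Schwarz,
$\rho\Pi-J^2\ge\rho P\ge0$. Using $\rho=m-\e V_{xx}$ and $m_x=mV_x$, we compute
\[
\rho P=m^2+\frac\e2mV_x^2-\p_x\Big[\e V_x\Big(m-\frac\e6V_x^2\Big)\Big].
\]
By Step 1, $0\le m-\frac\e6V_x^2\le m$. Let $\chi\in C_c^\infty((0,T)\times\R)$. Integrating by
parts and using $2|\chi V_x||\chi_x|\le\frac12\chi^2V_x^2+2\chi_x^2$, we obtain
\begin{equation}\label{det}
\iint\chi^2(\rho\Pi-J^2)\ge\iint\chi^2m^2-2\e\iint m\chi_x^2 .
\end{equation}

\textbf{Step 3: passage to the limit.} Let $Q=(0,T)\times(-L,L)$. The two conservation laws say
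that there is a distribution $\Theta_\e$ on $Q$ with
\[
D^2_{t,x}\Theta_\e=\begin{pmatrix}\Pi_\e&-J_\e\\-J_\e&\rho_\e\end{pmatrix}.
\]
This matrix is nonnegative by Step 1, and it is bounded in $L^1(Q)$. So $\Theta_\e$ is a convex
function. After subtracting an affine function, it is bounded in $W^{1,1}(Q)$ by Poincar\'e's
inequality. A subsequence therefore converges locally uniformly to a convex function $\Theta$, with
\[
D^2\Theta=\begin{pmatrix}\bar\Pi&-\br\bu\\-\br\bu&\br\end{pmatrix},\qquad
\bar\Pi=\br\bu^2+\br+\Sigma\ge0 .
\]
For $\chi$ supported in $Q$, it follows from (M1), (M2), \eqref{det} and the weak convergence of
$m_\e$ that
\[
\int\chi^2\dd\,\mathrm{MA}(\Theta)\ge\liminf_{\e\to0}\iint\chi^2(\rho_\e\Pi_\e-J_\e^2)
\ge\iint\chi^2\br^2 .
\]
By (M2) again, $\br\,\bar\Pi^a-\br^2\bu^2\ge\br^2$ a.e., that is, $\br\,\Sigma^a\ge0$. So
$\Sigma^a\ge0$ on $\{\br>0\}$. On $\{\br=0\}$ we have $\Sigma^a=\bar\Pi^a\ge0$. Finally, the
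singular part of $\Sigma$ is that of $\bar\Pi$, which is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $(\psi,U)(t)=(\phi,u)(t+\tau)$, for which $A=0$. By Proposition \ref{pos} and
Lemma \ref{rel}, $h'\le2\lambda(t+\tau)h$. Therefore
\[
h(t)\le e^{2\|\lambda\|_{L^1}}\,\cR\big(\rho_0,u_0\,|\,\rho(\tau),u(\tau)\big).
\]
Letting $\tau\to0$ in \eqref{hlin}, by dominated convergence, we obtain \eqref{zero}. We conclude
as in Step 3 of the proof of Theorem \ref{thmA}.
\end{proof}

\begin{cor}[Expansion into vacuum]\label{vac}
In case {\rm(F)}, let $(f_\e)$ be well prepared for $\rho_0=\frac12\mathbf 1_{[-1,1]}$ and $u_0=0$.
Then for $0<t<1$, that is, until the two fans meet, $f_\e(t)$ converges in energy to
\[
u(t,x)=\operatorname{sgn}(x)\Big(1+\frac{|x|-1}t\Big)_+,\qquad
\rho(t,x)=\frac12e^{-|u(t,x)|}.
\]
\end{cor}

\begin{proof}
In the right fan, $\p_tu+u\p_xu=\p_xu=1/t$ and $\phi=-u-\log2$, so that $A(\phi,u)=0$. The left fan
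is symmetric. We have $\int\rho=1$ and $\p_xu\ge0$, and the growth conditions are clear. Finally,
$\cR(\rho_0,u_0|\rho(\tau),u(\tau))=\int\rho_0(\frac12u(\tau)^2+|u(\tau)|)\le\tau$.
\end{proof}

\section{Shocks and the exact lifespan of the limit}\label{sec5}

Let $\Omega=\T^n$ and $d=1$. We consider planar flows, with density $\rho(t,x_1)$ and velocity
$(u(t,x_1),0,\dots,0)$, and we write $x$ for $x_1$. A \emph{$BV$ entropy solution} on $[0,T]$ is a
weak solution of \eqref{euler}, of mass $1$, such that
\[
\phi=\log\rho,\ u\ \in\ L^\infty\cap BV((0,T)\times\T)\cap C([0,T];L^1(\T))
\]
and
\begin{equation}\label{entropy}
\p_te+\p_x((e+\rho)u)\le0,\qquad e=\tfrac12\rho u^2+\rho\log\rho-\rho .
\end{equation}
Such solutions exist globally for arbitrarily large $BV$ data \cite{Ni,Fr}. The \emph{first shock
time} $T_s\in[0,T]$ is the largest $t$ such that the jump set of $(\phi,u)$ in $(0,t)\times\T$ has
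length zero.

\begin{thm}[Exact lifespan]\label{thmC}
Let $(\rho,u)$ be a $BV$ entropy solution on $[0,T]$. If $n\ge2$, assume that $(\phi_0,u_0)$ is
piecewise Lipschitz, with finitely many jumps. Let $(f_\e)$ be any well-prepared family of
conservative solutions on $\T^n$, not necessarily planar. Then, for $t\in[0,T]$,
\[
f_\e(t)\text{ converges in energy to }(\rho,u)(t)\quad\Longleftrightarrow\quad t\le T_s .
\]
\end{thm}

The failure after $T_s$ is a simple consequence of energy conservation. The work lies in showing
that the mere absence of shocks implies the hypotheses of Theorem \ref{thmA} or \ref{thmB}.

\subsection{Solutions without shocks are Lipschitz}

The Riemann invariants $w=u+\phi$ and $z=u-\phi$ are transported at the speeds $u+1$ and $u-1$.
An \emph{entropy pair} is a $C^1$ pair $(\eta,q)(w,z)$ with $q_w=(u+1)\eta_w$ and
$q_z=(u-1)\eta_z$.

\begin{prop}\label{lip}
Let $w,z\in C([0,T];L^1(\T))$, with $|w|,|z|\le M$, satisfy $\p_t\eta+\p_xq=0$ for every entropy
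pair. Then $(w,z)$ is locally Lipschitz on $(0,T)\times\T$, and there is $C=C(M)$ such that
\[
-\frac C{T-t}\le\p_xw,\ \p_xz\le\frac Ct .
\]
\end{prop}

We use discontinuous entropies, as in the kinetic formulation of \cite{PT}. Ancona, Marconi and
Talamini \cite{AMT} combine such entropies with a Lagrangian representation to prove a Liouville
theorem for general genuinely nonlinear $2\times2$ systems. Our argument is in the same spirit. The
Lipschitz bound comes from a monotonicity in the large, \eqref{speed} below, of the explicit
isothermal entropies.

\begin{proof}
The hypothesis is invariant under $(x,u)\mapsto(-x,-u)$ and $(t,x)\mapsto(T-t,-x)$. So it suffices
to prove $\p_xw\ge-C/(T-t)$. The time derivatives are then bounded by means of \eqref{euler}.
We lift everything to $\R$.

\textbf{Step 1: three conserved densities.} Define
\[
\alpha(X,Y)=\sum_{k\ge0}\frac{(XY)^k}{k!^2},\qquad
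\beta(X,Y)=\sum_{k\ge0}\frac{X^{k+1}Y^k}{k!\,(k+1)!},
\]
so that $\beta_X=\alpha$ and $\alpha_Y=\beta$. Given $\xi\in[-M,M]$ and $\zeta\in\R$, take
$X=(w-\xi)/4$ and $Y=(\zeta-z)/4$, and set
\[
\eta=e^{(w-z)/4}(\alpha+\beta),\qquad q=e^{(w-z)/4}\big((u+1)\alpha+(u-1)\beta\big).
\]
A direct computation shows that this is an entropy pair, and that $q=(u+1)\eta$ when $w=\xi$.
Because of this last identity, $\int g(\xi)\mathbf 1_{w>\xi}(\eta,q)\dd\xi$ is an entropy pair for
every continuous $g$. Letting $g$ concentrate at a point from the right, we see that
$\mathbf 1_{w>\xi}(\eta,q)$ is conserved by the solution. The same holds for
$\mathbf 1_{w<\xi}(\eta,q)$.

When $XY\ge0$, the modified Bessel functions at $2\sqrt{XY}$ satisfy $0\le I_1<I_0$, and
\[
\alpha=I_0,\qquad Y\beta^2=XI_1^2,\qquad\beta\alpha_X=I_1^2 .
\]
Take first $\zeta=M$ and $w>\xi$. Then $X,Y\ge0$, $\eta\ge c>0$, and
$\p_X(\beta/\alpha)=1-I_1^2/I_0^2\ge c$. Hence the speed
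$q/\eta=u+(1-\beta/\alpha)/(1+\beta/\alpha)$ satisfies
\begin{equation}\label{speed}
\p_\xi(q/\eta)\ge c>0 .
\end{equation}
Take next $\zeta=-3M-1$ and $w<\xi$. Then $Y<X<0$, so $|\beta|\le I_1$, and again $\eta\ge c>0$.
All these constants depend only on $M$.

Given $\xi_1<\xi_2$, we denote by $(\eta_1,q_1)$ and $(\eta_2,q_2)$ the pairs of the first kind
supported in $\{w>\xi_1\}$ and $\{w>\xi_2\}$. We denote by $(\eta_3,q_3)$ the pair of the second
kind supported in $\{w<\xi_1\}$. They are bounded and satisfy $|q_j|\le C\eta_j$. By \eqref{speed}
and the disjointness of supports,
\begin{equation}\label{brackets}
\eta_1q_2-q_1\eta_2\ge c(\xi_2-\xi_1)\eta_2,\qquad
\eta_1q_3-q_1\eta_3=\eta_3q_2-q_3\eta_2=0 .
\end{equation}
Let $\Psi_j$ be Lipschitz potentials, with $\p_x\Psi_j=\eta_j$ and $\p_t\Psi_j=-q_j$.

\textbf{Step 2: two packets that cannot cross.} Fix a time $t_0$, and two Lebesgue points $x_2<x_3$
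of $w(t_0)$ with $w(t_0,x_2)>w(t_0,x_3)$. Choose $\xi_1<\xi_2$ strictly between these two values.
By continuity in $L^1$ and lower semicontinuity, for $j=2,3$ the nondecreasing function
$\Psi_j(t_0,\cdot)$ is nonconstant on every interval $B_j$ centered at $x_j$. We take these two
intervals small and disjoint.

Let $g_j$ be a nondecreasing $C^1$ function going from $0$ to $1$, with $g_j'$ supported in
$\Psi_j(t_0,B_j)$. Set $G_j=g_j(\Psi_j)$ and $\nu_j(t)=\p_xG_j(t)$. Since
$|\p_tG_j|\le C\p_xG_j$, each $\nu_j(t)$ is a compactly supported probability measure, and
$\nu_j(t_0)$ is supported in $\overline{B_j}$. For every Lipschitz function $F$, one checks by
mollification that
\[
\frac{\mathrm d}{\mathrm dt}\int F\dd\nu_j=\int(\p_tF\,\p_xG_j-\p_xF\,\p_tG_j)\dd x
=\int g_j'(\Psi_j)\,(\eta_j\p_tF+q_j\p_xF)\dd x .
\]
We apply this with $(F,j)=(G_3,2)$, $(\Psi_1,3)$ and $(\Psi_1,2)$. By \eqref{brackets},
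\[
\frac{\mathrm d}{\mathrm dt}\int G_3\dd\nu_2=0,\qquad
\frac{\mathrm d}{\mathrm dt}\int\Psi_1\dd\nu_3=0,\qquad
\frac{\mathrm d}{\mathrm dt}\int\Psi_1\dd\nu_2\ge c(\xi_2-\xi_1).
\]
The first integral vanishes at $t_0$, hence at all times. This means that $\nu_2(t)$ stays to the
left of $\nu_3(t)$. As $\Psi_1$ is nondecreasing in $x$, the quantity
$\int\Psi_1\dd\nu_3-\int\Psi_1\dd\nu_2$ stays nonnegative. At $t_0$ it is at most
$C\operatorname{diam}(B_2\cup B_3)$, and it decreases at a rate at least $c(\xi_2-\xi_1)$.
Shrinking the intervals and optimizing in $\xi_1,\xi_2$, we conclude that
\[
c\,\big(w(t_0,x_2)-w(t_0,x_3)\big)(T-t_0)\le C(x_3-x_2).\qedhere
\]
\end{proof}

In higher dimension we also need the sharp constant in the upper bound.

\begin{lem}\label{ol}
In Proposition \ref{lip}, assume that the initial data are piecewise Lipschitz with finitely many
jumps, and let $T'<T$. Then $\p_xu\le1/t+C$ on $(0,T')$.
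\end{lem}

\begin{proof}
On $(0,T')$ we know that $w_x,z_x\ge-C$. We first use Lax's computation \cite{La}. Let
$\gamma(t,a)$ be the bi-Lipschitz flow of $u+1$ starting from a time $s>0$. Along almost every
trajectory, $k=w_x\gamma_a$ is constant, $\dot z=2z_x\ge-C$, and
$\dot\gamma_a=\frac12(w_x+z_x)\gamma_a$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\big(e^{-z/4}\gamma_a\big)=\frac k2e^{-z/4}.
\]
If $k>0$, then integrating and using $z(t')\le z(t)+Ct$ for $t'\le t$, we get
$\gamma_a\ge\frac k2(t-s)e^{-Ct}$. Letting $s\to0$, we obtain $w_x\le2/t+C$. By symmetry,
$z_x\le2/t+C$.

Let $a_\pm(t,x)$ be the feet, at time $0$, of the backward characteristics of speed $u\pm1$ through
$(t,x)$. Since $u_x\ge-C$, they are Lipschitz in $x$, uniformly in $t$. The functions $w(s,x)+Cx$
are monotone and converge in $L^1_{\rm loc}$ as $s\to0$. So $w(s)\to w_0$ locally uniformly away
from the jumps of the data. Consequently, on the open set where $a_+$ is not a jump point, we have
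$w=w_0(a_+)$ and $w_x\le C$. In the same way, $z_x\le C$ where $a_-$ is not a jump point.

The mass potential, whose gradient in $(t,x)$ is $(-\rho u,\rho)$, has derivative $\pm\rho$ along
the two characteristics. Hence $0<a_--a_+\le Ct$. So for small $t$, the two feet are never both
jump points, and $u_x=\frac12(w_x+z_x)\le1/t+C$. For $t$ away from $0$, $u_x$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

By Vol'pert's chain rule \cite[Theorem 3.96]{AFP}, the measure $\p_t\eta+\p_xq$ is concentrated on
the jump set for every entropy pair, and it is absolutely continuous with respect to length. At a
jump, the Rankine--Hugoniot relations give $[\phi]\ne0$, a finite speed $s$, and a mass flux
$\kappa=\rho_\pm(u_\pm-s)$ with $\kappa^2=\rho_-\rho_+$. The energy production is then
\[
[(e+\rho)u]-s[e]=\kappa\big([\phi]-\sinh[\phi]\big)\ne0 .
\]
By \eqref{entropy}, $\cE(\rho,u)(t)$ therefore equals $\cE_0$ for $t\le T_s$, and is strictly
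smaller for $t>T_s$. On the other hand, $\cF_\e(t)=\cF_\e(0)\to\cE_0$, by the proof of
Lemma \ref{meaning}(i). So convergence in energy fails for $t>T_s$.

Now let $0<T'<T_s$. Proposition \ref{lip} applies on $[0,T_s]$. It shows that $(\phi,u)$ is a
bounded regular solution on $(0,T')$, with
\[
-C\le\p_xw,\ \p_xz\le C/t .
\]
If $n=1$, Theorem \ref{thmB} applies, the data being attained by boundedness and continuity
in $L^1$.

If $n\ge2$, the two matrices in \eqref{H1} are $\operatorname{diag}(u_x,0,\dots,0)$ and
$\operatorname{diag}(u_x,-u_x,\dots,-u_x)$. So Lemma \ref{ol} gives \eqref{H1} with a constant
$\lambda$. By periodicity and the lower bounds, $\int_\T(|w_x|+|z_x|)\le C$. Since
$|\p_t(\phi,u)|\le C(|w_x|+|z_x|)\le C/t$, condition \eqref{H2} follows, and Theorem \ref{thmA}
applies.

In both cases we have convergence in energy for all $t<T_s$. It extends to $t=T_s$, because the
limits in Proposition \ref{limit} are weakly continuous in time and $\cE(\rho,u)(T_s)=\cE_0$. \qed

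\begin{rque}
If Proposition \ref{pos} held in dimension $n\ge2$, the upper bound in \eqref{H1} and the piecewise
Lipschitz assumption in Theorem \ref{thmC} would both be superfluous. We do not know whether
$\Sigma\ge0$ in that case.
\end{rque}

\section*{Annex}
\subsection*{Conservative solutions on the line}

Fix $\e$, and take $\Omega=\R$ and $d=1$; the case of $\T$ is the same, without the discussion at
infinity. For a probability density $\rho\in C_c(\R)$, let
\[
\mathcal U(\rho)=\sup_{V\in H^1_{\rm loc}}\int\Big(\rho V-\frac\e2V_x^2-e^V\Big)\dd x .
\]
The functional is strictly concave, and finite at $V=-\log(1+x^2)$. With $N=\|V_x\|_{L^2}$, it is
bounded above by $V(0)+CN-\frac\e2N^2-e^{V(0)-N}$. So it has a unique maximizer $V$, which solves
the Poisson equation.

Since $V_x\in L^2$ and $V_{xx}\in L^1$, the field vanishes at infinity. It follows that
$\int e^V=1$, $|V_x|\le1/\e$ and $V\to-\infty$ at infinity. The maximum principle gives
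$e^V\le\|\rho\|_\infty$. Testing the equation against $\max(V,-k)$ and letting $k\to\infty$, we get
$\mathcal U(\rho)=\frac\e2\int V_x^2+\cS(e^V)$. For two densities, Kato's inequality gives
$\|e^{V_1}-e^{V_2}\|_{L^1}\le\|\rho_1-\rho_2\|_{L^1}$, whence
\[
\|\p_x(V_1-V_2)\|_\infty\le2\e^{-1}\|\rho_1-\rho_2\|_{L^1}.
\]

Let $f_0\in C_c^1(\R^2)$ be a probability density. Define $f^{k+1}$ by transporting $f_0$ with the
field of $f^k$. On $[0,T]$, the estimates above bound successively the supports, the densities, the
derivatives of the fields and $\nabla f^k$, uniformly in $k$. Hence
\[
\|f^{k+1}-f^k\|_{L^1}(t)\le C\int_0^t\|f^k-f^{k-1}\|_{L^1}\dd s ,
\]
and the iterates converge to a Lipschitz, compactly supported solution of \eqref{S}.

By maximality, $\mathcal U(\rho_2)-\mathcal U(\rho_1)$ lies between $\int(\rho_2-\rho_1)V_1$ and
$\int(\rho_2-\rho_1)V_2$. As $V_x$ is continuous in time, the mass equation gives
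$\frac{\mathrm d}{\mathrm dt}\mathcal U(\rho)=\int JV_x$. This is the opposite of the derivative of
the kinetic energy, so the solution is conservative.

\end{document}
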